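\documentclass[onecolumn,conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\SNR}{{\sf SNR}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cv}{{\bf c}}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Two-Term Capacity Expansions for Level-Constrained Signaling on Bandlimited Additive White Gaussian Noise Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The capacity of the ideal low-pass Gaussian channel with two-level inputs is determined to two terms at both high and low signal-to-noise ratio (SNR). At high SNR, the spectral efficiency exceeds $\log(4\,\SNR/\pi^2)$ by $\SNR^{-\nu}$, up to logarithmic factors, where $\nu=1/(2\sqrt2-1)\approx0.547$. This irrational exponent comes from the maximum of the characteristic polynomial of the circular orthogonal ensemble. It is achieved by probabilistic temporal shaping (PTS) and is unchanged for non-flat passbands. At low SNR, the spectral efficiency is $\SNR-(\sqrt{8/3}/\pi+o(1))\,\SNR^{3/2}$, and binary pulses with a randomized clock achieve it. A closed-form upper bound valid at every SNR is also derived.
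\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A transmitter that switches between two voltages needs only a one-bit digital-to-analog converter and can run its amplifier in saturation. It pays for this in rate, since a two-level signal cannot imitate bandlimited Gaussian noise. Ozarow, Wyner, and Ziv \cite{owz} began the study of this loss in 1988. Later work bounds the loss by constant power factors. Most recently, Mahvari, Kramer, and Shamai \cite{mks} introduced probabilistic temporal shaping (PTS) and gave evidence that it achieves the factor $4/\pi^2$.

No constant factor describes the capacity $C_L$, however. Our main result is that, for bandwidth $W$ and high signal-to-noise ratio (SNR),
\[
 C_L/W=\log\frac{4\,\SNR}{\pi^2}+\SNR^{-\nu+o(1)},\qquad \nu=\frac1{2\sqrt2-1}.
\]
The first term comes from the volume of the set of noise-free outputs. We show that the second is governed by the surface area of this set, and that finding the surface area is an extreme-value problem for random matrices.

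Sec.~\ref{sec:problem} gives the model and the known bounds, and Sec.~\ref{sec:schemes} describes two coding schemes. Sec.~\ref{sec:main} states and proves the high-SNR expansion, a low-SNR expansion with its exact constant, and bounds for all SNRs. Sec.~\ref{sec:conclusion} lists what remains open. Three calculations are deferred to the Appendix.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Problem Formulation}
\label{sec:problem}

The input satisfies $X(t)=\pm\sqrt P$ on $[0,T]$ and is zero elsewhere. It passes through the filter $H(f)=1(|f|\le W)$, and Gaussian noise with two-sided spectral density $N_0/2$ on the band is added. The receiver sees the output $Y$ at all times. We study
\begin{equation}\label{eq:cap}
 C_L=\lim_{T\to\infty}\frac1T\sup I(X;Y)
\end{equation}
as a function of $\SNR=P/(N_0W)$. Lemma~\ref{lem:cyclic} shows that the limit exists. Logarithms are natural. The power factor $\gamma=\gamma(\SNR)$ is defined by
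\[
 C_L/W=\log(1+\gamma\,\SNR).
\]

Relaxing the level constraint to $|X(t)|\le\sqrt P$ does not change $C_L$ \cite{owz}. Constraints on the spectra of two-level processes give $\gamma\le0.934$ at high SNR \cite{sbd}, and this has been lowered to $0.9259$; see \cite[Thm.~1]{mks}. The schemes in \cite{pms} give $\gamma\ge0.2586$. The paper \cite{ps} views the noise-free outputs as a convex set, identifies the central role of signals whose sign changes do not exceed the Nyquist rate, and numerically narrows the high-SNR gap to $1.7$ dB. The paper \cite{mks} computes the achievable factor $0.4039$ and suggests the limit $4/\pi^2\approx0.4053$ for long blocks. None of these works has a matching converse.

We normalize $P=1$ and $W=1/2$. The Nyquist interval is then $1$, the noise density is $\sigma^2=1/\SNR$, and $C_L/W$ is twice the information per unit time. We write $\sinc t=\sin(\pi t)/(\pi t)$, and $u\asymp v$ means that $u/v$ lies between two positive constants.

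%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Coding Schemes}
\label{sec:schemes}

The schemes in \cite{pms,mks} carry data in the switching times. PTS \cite{mks} places $N$ switching times in $N$ Nyquist intervals, with a density proportional to the Jacobian of the map from these times to the noise-free output samples. Its rate is bounded in \cite{mks} by the entropy power inequality (EPI). We use a cyclic form of PTS at high SNR and a slow pulse scheme at low SNR. Both send independent blocks.

\begin{itemize}
\item \emph{Cyclic PTS.} Let $N=2n+1$. Draw $0<c_1<\dots<c_N<N$ with density proportional to
\begin{equation}\label{eq:pts}
 \prod\nolimits_{i<j}\sin\big(\pi(c_j-c_i)/N\big)
\end{equation}
and send $x_\cv(t)=(-1)^{\#\{j:\,c_j\le t\}}$ on $[0,N)$. Every second block is negated, so no sign changes occur between blocks.

\item \emph{Pulses with a random clock.} Fix an integer $J$ and a pulse length $D$. A block has length $JD$. Draw an offset uniformly from $\{0,D/J,\dots,(J-1)D/J\}$, cut the block at all times congruent to the offset modulo $D$, and give the pieces independent uniform signs. The offset is part of the input and is not revealed to the receiver.
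\end{itemize}

Under \eqref{eq:pts}, the points $\zeta_j=e^{2\pi\ii c_j/N}$ have density proportional to $\prod_{i<j}|\zeta_i-\zeta_j|$. This law is the circular orthogonal ensemble (COE).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main Results}
\label{sec:main}

\begin{theorem}[High SNR]\label{thm:high}
Let $\nu=1/(2\sqrt2-1)$. For all sufficiently large $\SNR$,
\begin{equation}\label{eq:high}
 \frac{\SNR^{-\nu}}{(\log\SNR)^{3/2}}
 \le \frac{C_L}{W}-\log\frac{4\,\SNR}{\pi^2}
 \le \SNR^{-\nu}(\log\SNR)^{3/2}.
\end{equation}
Cyclic PTS with block length $N=\SNR^{\nu+o(1)}$ achieves the lower bound.
\end{theorem}

For comparison, the second term has order $\SNR^{-1}$ under an average power constraint, and order $\SNR^{-1/2}$ for the discrete-time peak-limited channel. Every expression $\log(1+\gamma\,\SNR)$ with constant $\gamma$ also has a second term of order $\SNR^{-1}$. Theorem~\ref{thm:high} shows that the difference in \eqref{eq:high} has no expansion in rational powers of $\SNR$.

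\begin{theorem}[Low SNR]\label{thm:low}
As $\SNR\to0$,
\[
 \frac{C_L}{W}=\SNR-\frac{\sqrt{8/3}}{\pi}\,\SNR^{3/2}+o(\SNR^{3/2}).
\]
Pulses with a random clock and $D=\sqrt{6/\SNR}/\pi$ attain the constant as $J\to\infty$.
\end{theorem}

Thus $\gamma\to1$ at low SNR, and the upper bounds quoted in Sec.~\ref{sec:problem} cannot extend to all SNRs. The next result connects the two ends.

\begin{theorem}[All SNRs]\label{thm:all}
The factor $\gamma(\SNR)$ is non-increasing, and
\begin{equation}\label{eq:all}
 \log\Big(1+\frac{4\,\SNR}{\pi^2}\Big)\le\frac{C_L}{W}
 \le2\log\Big(\frac2\pi\sqrt{\SNR}+\sqrt{\frac{2e}{\pi}}\Big).
\end{equation}
At every SNR, signals that average at most one sign change per Nyquist interval approach $C_L$.
\end{theorem}

For example, \eqref{eq:all} gives $\gamma\le0.581$, $0.459$, and $0.423$ at $20$, $30$, and $40$ dB. The lower bound is the one suggested in \cite{mks}. The last statement agrees with \cite{ps} and rules out the gain from additional sign changes anticipated in \cite[Sec.~V]{mks}.

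\subsection{A Cyclic Channel}

For $N=2n+1$, let $\mathcal T_N\subset L^2[0,N]$ be the space of real trigonometric polynomials with frequencies $k/N$, $|k|\le n$. The orthogonal projection $\Pi$ onto $\mathcal T_N$ has the kernel
\[
 v_t(s)=\frac{\sin\pi(s-t)}{N\sin(\pi(s-t)/N)} .
\]
We have $\langle g,v_t\rangle=g(t)$ for $g\in\mathcal T_N$, and $\|v_t\|=1$. The orthonormal basis $v_0,\dots,v_{N-1}$ identifies $\mathcal T_N$ with $\mathbb R^N$. The \emph{cyclic channel} is
\[
 Y=Z+\sigma G,\qquad Z=\Pi X,
\]
where $G$ is standard Gaussian in $\mathbb R^N$. Let $C_N$ be its capacity per block for inputs $X(t)=\pm1$.

To see a vanishing term in the capacity, we must couple $N$ to $\sigma$. We therefore need an error bound that is uniform in both. Appendix~\ref{app:cyclic} proves the following.

\begin{lemma}\label{lem:cyclic}
Let $\Lambda=\log(2+N+1/\sigma)$. For every random input on $[0,mN]$ with $|X(t)|\le1$, the mutual informations across the true channel and across $m$ uses of the cyclic channel differ by $O(m\Lambda^3)$. The limit \eqref{eq:cap} exists, and
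\[
 C_L/W=2C_N/N+O(\Lambda^3/N).
\]
The implied constants are absolute.
\end{lemma}

\subsection{Entropy and Surface Area}

Let $K\subset\mathbb R^N$ be a convex body with volume $V>0$ and surface area $\kappa V$. Let $d(y)$ be the distance from $y$ to $K$. Write $K|x^\perp$ for the projection of $K$ along $x$, and define
\[
 F(x)=\frac{\|x\|\vol_{N-1}(K|x^\perp)}{V}=\frac1{2V}\int_{\partial K}|\langle x,{\bf n}\rangle| ,
\]
where ${\bf n}$ is the unit normal and the second equality is Cauchy's projection formula. Thus $F$ is a norm, its Lipschitz constant is $F_{\max}=\max_{\|x\|=1}F(x)$, and
\begin{equation}\label{eq:meanF}
 \E F(G)=\kappa/\sqrt{2\pi}.
\end{equation}

\begin{lemma}\label{lem:entropy}
Let $Y=Z+\sigma G$, where $Z\in K$ is independent of $G$. Then
\begin{align}
 h(Y)&\le\log\int e^{-d(y)^2/(2e\sigma^2)}\,dy \label{eq:wills}\\
 &\le\log V+\log2+e\sigma^2\kappa^2. \label{eq:hupper}
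\end{align}
If $Z$ is uniform on $K$, then
\begin{equation}\label{eq:hlower}
 h(Y)\ge\log V+\sigma\kappa/\sqrt\pi-\sigma^2F_{\max}^2 .
\end{equation}
\end{lemma}

For $N=1$, \eqref{eq:wills} is McKellips' bound \cite{mck}. The integral is a rescaled Wills functional. Capacity bounds based on intrinsic volumes appear in \cite{ja}, and \cite{mou} bounds capacity by the Wills functional at a different scale, which loses $N/2$ nats as $\sigma\to0$. The overlap estimate in the last part of the proof is known in convex geometry; see \cite{schm}.

\begin{proof}
Let $y^*$ be the point of $K$ nearest to $y$, and let $r(y)=y-y^*$. The map $r$ is $1$-Lipschitz and is the gradient of the convex function $d^2/2$. Its Jacobian $B(y)$ therefore exists almost everywhere and is symmetric with eigenvalues in $[0,1]$. Since $\langle Y^*-Z,r(Y)\rangle\ge0$, Gaussian integration by parts gives
\begin{equation}\label{eq:stein}
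 \E\, d(Y)^2\le\E\langle Y-Z,r(Y)\rangle=\sigma^2\,\E\tr B(Y).
\end{equation}
Stretch the exterior of $K$ by the bi-Lipschitz bijection $\Psi(y)=y+(\sqrt e-1)r(y)$, which satisfies $d(\Psi(y))=\sqrt e\,d(y)$. By concavity, $\log(1+(\sqrt e-1)u)\ge u/2$ on $[0,1]$. The log-determinant of the Jacobian of $\Psi$ is thus at least $\frac12\tr B$. Let $\mathcal W$ be the integral in \eqref{eq:wills}. A change of variables and the non-negativity of divergence give
\[
 h(Y)+\tfrac12\E\tr B(Y)\le h(\Psi(Y))\le\log\mathcal W+\frac{\E\, d(Y)^2}{2\sigma^2}.
\]
Together with \eqref{eq:stein}, this proves \eqref{eq:wills}.

By the Brunn--Minkowski inequality, $\log\vol\{d\le u\}$ is concave in $u\ge0$. Its slope at $0$ is $\kappa$. Let $R$ satisfy $\Pr[R\ge u]=e^{-u^2/2}$. Then \eqref{eq:hupper} follows from
\[
 \mathcal W=\E\vol\{d\le\sqrt e\,\sigma R\}\le V\,\E e^{\sqrt e\,\sigma\kappa R}
 \le Ve^{e\sigma^2\kappa^2}\,\E e^{R^2/4}=2Ve^{e\sigma^2\kappa^2}.
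\]

Finally, the overlap $g(x)=\vol(K\cap(K+x))$ is log-concave. For a unit vector $x$ and $u\ge0$, we have $g(ux)=\int_{K|x^\perp}(l(y)-u)_+\,dy$, where $l(y)$ is the length of the chord above $y$. Hence $\log g(ux)$ has slope $-F(x)$ at $u=0$, and $g\le Ve^{-F}$ everywhere. For uniform $Z$, let $q$ be the density of $Y$. Then $\int q^2$ is the density at $0$ of the difference of two independent copies of $Y$, so
\[
 h(Y)\ge-\log\int q^2=-\log\frac{\E\, g(\sqrt2\sigma G)}{V^2}
 \ge\log V-\log\E e^{-\sqrt2\sigma F(G)} .
\]
Gaussian concentration \cite[Thm.~5.5]{blm} states that $\log\E e^{-uF(G)}\le-u\,\E F(G)+u^2F_{\max}^2/2$. Now use \eqref{eq:meanF}.
\end{proof}

\subsection{The Set of Noise-Free Outputs}

We apply Lemma~\ref{lem:entropy} to
\[
 K_N=\Big\{\int_0^Nx(t)\,v_t\,dt:\ |x(t)|\le1\Big\}.
\]
A set $\{\int x(t)u_t\,d\mu(t):|x|\le1\}$ is called a zonoid. Its $j$th intrinsic volume is \cite[Sec.~5.3]{sch}
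\begin{equation}\label{eq:zonoid}
 V_j=\frac{2^j}{j!}\int\|u_{t_1}\wedge\dots\wedge u_{t_j}\|\,d\mu(t_1)\cdots d\mu(t_j),
\end{equation}
where the integrand is the Euclidean norm of the vector of $j\times j$ minors. In dimension $j$, this is the ordinary volume. Volumes of such sets with discrete $\mu$ determine high-SNR capacities in \cite{lmww}. For our vectors, Vandermonde's formula gives
\begin{equation}\label{eq:vdm}
 \det(v_{t_1},\dots,v_{t_N})=\pm N^{-N/2}\prod_{i<j}2\sin\frac{\pi(t_j-t_i)}{N},
\end{equation}
with a sign that depends only on $N$. Appendix~\ref{app:volume} evaluates \eqref{eq:zonoid} and shows that
\begin{equation}\label{eq:volume}
 V=\vol K_N=\frac{2^N\sqrt N}{n!}\Big(\frac N\pi\Big)^n,\qquad
 \log V=\frac N2\log\frac{8e}{\pi}+O(1).
\end{equation}

The next lemma is a form of Markov's moment theorem \cite{kn}. Its injectivity argument parallels \cite[Lemma~1]{pms}.

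\begin{lemma}\label{lem:uniform}
Cyclic PTS makes $Z$ uniform on $K_N$. Every point of $K_N$ equals $\Pi x_\cv$ for some $0\le c_1\le\dots\le c_N\le N$.
\end{lemma}

\begin{proof}
Let $\cv\ne\cv'$ be strictly increasing in $(0,N)$, with $c_1\le c_1'$. The difference $x_\cv-x_{\cv'}$ vanishes before $c_1$ and equals $0$ or $2x_\cv$ afterwards. The function $g(t)=\prod_{j=2}^N\sin(\pi(t-c_j)/N)$ lies in $\mathcal T_N$, and $gx_\cv$ has constant sign on $(c_1,N)$. Hence $\langle g,x_\cv-x_{\cv'}\rangle\ne0$, so $\cv\mapsto\Pi x_\cv$ is injective.

The Jacobian of this map is $2^N|\det(v_{c_1},\dots,v_{c_N})|$. It is proportional to \eqref{eq:pts}, and its integral over increasing $\cv$ is $V$ by \eqref{eq:zonoid}. Thus $Z$ is uniform on a subset of $K_N$ of full measure. The image of the closed simplex is compact and dense in $K_N$, so it equals $K_N$.
\end{proof}

The exponent in Theorem~\ref{thm:high} originates in the following estimate.

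\begin{lemma}\label{lem:surface}
Let $a=\sqrt2-1/2$. The body $K_N$ has $F_{\max}^2\le N/4$. There is a constant $A$ such that, for all large $N$,
\begin{equation}\label{eq:kappa}
 A^{-1}N^a(\log N)^{-3\sqrt2/4}\le\kappa\le AN^a .
\end{equation}
\end{lemma}

\begin{proof}
Let $e^{2\pi\ii t_j/N}$, $1\le j\le N-1$, be a COE sample of size $N-1$, and set
\[
 p(t)=\prod_{j=1}^{N-1}2\sin\frac{\pi(t-t_j)}{N}\ \in\mathcal T_N .
\]
Then $|p|$ is the modulus of the COE characteristic polynomial on the unit circle. We use two published facts. First, for fixed $s>0$, the moment formula of Keating and Snaith \cite{ks} is
\begin{equation}\label{eq:moments}
 \E|p(t)|^s=\prod_{j=0}^{N-2}\frac{\Gamma(1+j/2)\,\Gamma(1+s+j/2)}{\Gamma(1+s/2+j/2)^2}\asymp N^{s^2/2},
\end{equation}
where the estimate holds because the $j$th factor is $1+s^2/(2j)+O(j^{-2})$. Second, the theorem of Chhaibi, Madaule, and Najnudel \cite{cmn}, with $\beta=1$, states that the random variables
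\begin{equation}\label{eq:max}
 \max_t\log|p(t)|-\sqrt2\,\big(\log N-\tfrac34\log\log N\big)
\end{equation}
form a tight family.

A projection of a zonoid is a zonoid, so \eqref{eq:zonoid} gives
\[
 VF(x)=\frac{2^{N-1}}{(N-1)!}\int|\det(v_{t_1},\dots,v_{t_{N-1}},x)|\,dt_1\cdots dt_{N-1}.
\]
The integrand is a constant times the COE density times $|\langle p,x\rangle|$. Indeed, \eqref{eq:vdm} gives the signed determinant for $x=v_t$, and linearity extends it to all $x$. The same factorization applies to the integral \eqref{eq:zonoid} for $V$. Dividing, and using rotation invariance, we obtain
\[
 F(x)=\frac N2\cdot\frac{\E|\langle p,x\rangle|}{\int_0^N\E|p(t)|\,dt}=\frac{\E|\langle p,x\rangle|}{2\,\E|p(0)|}.
\]
In particular $F(v_j)=1/2$, so $F(x)\le\frac12\sum_j|x(j)|\le\frac12\sqrt N\|x\|$. Moreover, \eqref{eq:meanF} yields the identity
\begin{equation}\label{eq:identity}
 \kappa=\frac{\E\|p\|}{\E|p(0)|}.
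\end{equation}
The denominator has order $N^{1/2}$. For the numerator, we use
\[
 \max_t|p(t)|\le\|p\|=\Big(\sum_{j=0}^{N-1}p(j)^2\Big)^{1/2}
 \le\Big(\sum_{j=0}^{N-1}|p(j)|^{\sqrt2}\Big)^{1/\sqrt2}.
\]
By Jensen's inequality and \eqref{eq:moments}, the right side has mean $O((N\cdot N)^{1/\sqrt2})=O(N^{\sqrt2})$. By \eqref{eq:max}, the left side exceeds a constant times $N^{\sqrt2}(\log N)^{-3\sqrt2/4}$ with probability at least $1/2$.
\end{proof}

\subsection{High SNR}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
Let $\Delta=C_L/W-\log(4\,\SNR/\pi^2)$ and $\ell=\log(1/\sigma)$. We consider small $\sigma$ and odd $N$ with $\sigma^{-1}\le N\le\sigma^{-2}$. Then $\Lambda\asymp\log N\asymp\ell$ and $\sigma^2F_{\max}^2\le1/4$. Both choices of $N$ below lie in this range, since $1/a=1.0938\ldots$

On the cyclic channel, \eqref{eq:volume} gives
\[
 I(Z;Y)=h(Y)-\frac N2\log(2\pi e\sigma^2)=\frac N2\log\frac{4\,\SNR}{\pi^2}+h(Y)-\log V+O(1).
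\]
Lemmas~\ref{lem:cyclic}--\ref{lem:uniform} therefore imply
\begin{equation}\label{eq:sandwich}
 \frac{\sigma\kappa}{\sqrt\pi}-O(\ell^3)\le\frac{N\Delta}{2}\le e\sigma^2\kappa^2+O(\ell^3).
\end{equation}
The left inequality also holds with the rate of cyclic PTS in place of $C_L$.

For the converse, take $N\asymp(\ell^{3/2}/\sigma)^{1/a}$. By \eqref{eq:kappa}, $\sigma^2\kappa^2=O(\ell^3)$, so
\[
 \Delta=O(\ell^3/N)=O\big(\sigma^{1/a}\ell^{1.36}\big).
\]
For achievability, take $N\asymp(\ell^{4.1}/\sigma)^{1/a}$. Since $4.1-3\sqrt2/4>3$, \eqref{eq:kappa} gives $\sigma\kappa/\ell^3\to\infty$. For small $\sigma$, we conclude that
\[
 \Delta\ge\ell^3/N\ge\sigma^{1/a}\ell^{-1.49}.
\]
Finally, $\sigma^{1/a}=\SNR^{-\nu}$.
\end{proof}

The exponent does not depend on the passband being flat.

\begin{corollary}\label{cor:filter}
Keep the noise, but replace the filter by a real filter whose gain $|H(f)|$ is continuous and positive on $[-W,W]$ and zero elsewhere. Then, for all sufficiently large $\SNR$, the bounds \eqref{eq:high} hold for
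\[
 \frac{C_L}{W}-\frac1{2W}\int_{-W}^W\log\frac{4\,\SNR\,|H(f)|^2}{\pi^2}\,df,
\]
with either the upper or the lower limit in \eqref{eq:cap}.
\end{corollary}

\begin{proof}
Fix $\sigma$. Appendix~\ref{app:cyclic} shows that, as $N\to\infty$, we may use the cyclic channel with gains $|H(k/N)|$. Inverting the gains gives $Z+\tilde G$, where $\tilde G$ is Gaussian with covariance eigenvalues $\sigma^2/|H(k/N)|^2$. The entropy $h(\tilde G)$ produces the integral. Adding independent noise increases entropy, so $h(Z+\tilde G)$ lies between its values for white noise with standard deviations $\sigma/\max|H|$ and $\sigma/\min|H|$. The displayed quantity thus lies between the values of $\Delta$ at these two noise levels. The slack in the powers of $\ell$ above absorbs the constant factors.
\end{proof}

\subsection{Low SNR}

At low SNR, fast switching wastes power outside the band, while slow switching crowds the power into too few dimensions. The following lemma gives the sharp form of this trade-off. Appendix~\ref{app:switch} proves it by using subordination of analytic functions.

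\begin{lemma}\label{lem:switch}
For every $b>\pi^2/2$ there is a constant $A_b$ with the following property. If $X$ is a measurable stationary $\pm1$ process with power $\epsilon$ outside $[-1/2,1/2]$, then
\[
 1-\E[X(t)X(0)]\le\epsilon\,(b|t|+A_b)\quad\text{for all }t.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Write $\rho=\SNR$.

\emph{Converse.} Take any input of the cyclic channel. Extending it periodically and shifting it uniformly at random gives a stationary process. Its spectral measure $S$ has the masses $S_k=\E|N^{-1}\int_0^NX(t)e^{-2\pi\ii kt/N}dt|^2$ at the frequencies $k/N$. The Gaussian bound for the original input is
\[
 \frac2N I(Z;Y)\le\frac1N\sum_{|k|\le n}\log(1+\rho NS_k).
\]
Fix $0<\eta<\sqrt6/\pi$ and choose $b>\pi^2/2$ with $b\eta^2<3$. Set $D=\eta/\sqrt\rho$ and $w(f)=\rho D\sinc^2(Df)$, which is the Fourier transform of $\rho(1-|t|/D)_+$. Note that $w\le\rho D\to0$. Applying $\log y\le y-1$ to $y=(1+u)(1-w)$ gives
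\[
 \log(1+u)\le(1-w)u+\psi(w),\qquad\psi(w)=-w-\log(1-w).
\]
Hence
\begin{equation}\label{eq:dual}
 \frac2N I(Z;Y)\le\rho\int_{|f|\le1/2}(1-w)\,dS+\frac1N\sum_{|k|\le n}\psi(w(k/N)).
\end{equation}
Lemma~\ref{lem:switch} gives $\int_{\mathbb R}w\,dS\ge\rho D-\rho\epsilon(bD^2/3+A_bD)$. The out-of-band part of this integral is at most $\epsilon\rho D$. The integral in \eqref{eq:dual} is therefore at most
\[
 1-\rho D-\epsilon\big[1-b\eta^2/3-(1+A_b)\rho D\big],
\]
and the bracket is positive for small $\rho$. As $N\to\infty$, the last term of \eqref{eq:dual} tends to
\[
 \int_{-1/2}^{1/2}\psi(w)\,df\le\frac{1+O(\rho D)}{2}\int_{\mathbb R}w^2\,df=(1+o(1))\frac{\rho^2D}{3}.
\]
Thus $C_L/W\le\rho-(2\eta/3+o(1))\rho^{3/2}$. Letting $\eta\to\sqrt6/\pi$ gives the constant $\sqrt{8/3}/\pi$.

\emph{Achievability.} Use pulses with a random clock, with $J$ fixed and $D=\sqrt{6/\rho}/\pi$. First consider white noise and no filter. A block is a zero-mean binary vector of $J^2$ chips, each with SNR $s=\rho D/J\to0$. Its covariance is $\Sigma_{ij}=(1-|i-j|/J)_+$, so
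\[
 \tr\Sigma=J^2,\qquad\tr\Sigma^2\le J(2J^2+1)/3 .
\]
A fixed bounded input vector with covariance $\Sigma$ conveys $\frac s2\tr\Sigma-\frac{s^2}{4}\tr\Sigma^2+o(s^2)$ nats as $s\to0$ \cite{pv}.

The in-band and out-of-band observations are independent given the input. Discarding the latter therefore costs at most $\rho/2$ times the mean out-of-band energy. This energy adds over the independent zero-mean blocks. A block with jumps $u_j$ at the times $jD/J$ has the Fourier transform $\sum_ju_je^{-2\pi\ii fjD/J}/(2\pi\ii f)$. By the Riemann--Lebesgue lemma, its out-of-band energy tends to $\pi^{-2}\sum_ju_j^2$ as $D\to\infty$. There are two end jumps of size $1$ and at most $J$ cuts, each giving a jump of size $2$ with probability $1/2$. Hence $\E\sum_ju_j^2\le2J+2$. Multiplying the information per block by $2/(JD)$, we obtain
\[
 \frac{C_L}{W}\ge\rho-\Big(1+\frac1{2J^2}\Big)\frac{\rho^2D}{3}-\Big(1+\frac1J\Big)\frac{2\rho}{\pi^2D}-o(\rho^{3/2}).
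\]
Both $\rho^2D/3$ and $2\rho/(\pi^2D)$ equal $\sqrt{2/3}\,\rho^{3/2}/\pi$. Now let $J\to\infty$.
\end{proof}

\subsection{All SNRs}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
For a fixed input of the cyclic channel, the EPI shows that
\[
 \sigma^2\big(e^{2I(Z;Y)/N}-1\big)=\frac{e^{2h(Y)/N}}{2\pi e}-\sigma^2
\]
is non-decreasing in $\sigma$. For uniform $Z$, it is at least $V^{2/N}/(2\pi e)$, which tends to $4/\pi^2$. Maximizing over inputs and letting $N\to\infty$ proves the monotonicity of $\gamma$ and the lower bound.

For the upper bound, let $\lambda=\sigma\sqrt{\pi e/2}$. Hadwiger's formula \cite{had} states that the integral in \eqref{eq:wills} equals $\sum_{j=0}^N(2\lambda)^{N-j}V_j$. Replace the Euclidean norm of the minors in \eqref{eq:zonoid} by the sum of their absolute values. This bounds $V_j$ by the total volume of the $j$-dimensional coordinate projections of $K_N$. The resulting sum is $\vol(K_N+[-\lambda,\lambda]^N)$, which is at most $V(1+\lambda)^N$ by \eqref{eq:cube} below. Lemma~\ref{lem:cyclic} and \eqref{eq:volume} now give
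\[
 C_L/W\le\log(4\,\SNR/\pi^2)+2\log(1+\lambda),
\]
which is the upper bound in \eqref{eq:all}.

By Lemma~\ref{lem:uniform}, any distribution on $K_N$ is produced by signals $x_\cv$: assign to each point its lexicographically smallest $\cv$. With alternating polarity, $m$ independent blocks have at most $mN$ sign changes. By Lemma~\ref{lem:cyclic}, the best rates of such inputs tend to $C_L$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}
\label{sec:conclusion}

The power factor of two-level signaling decreases from $1$ to $4/\pi^2$ as the SNR grows. It leaves the first value as $(\sqrt{8/3}/\pi)\sqrt{\SNR}$ and approaches the second as $\SNR^{-1/(2\sqrt2-1)+o(1)}$. Cyclic PTS attains this exponent, although its EPI bound does not. We have not determined the power of the logarithm in \eqref{eq:high}, or the exact capacity at intermediate SNRs. Bandpass filters also remain open, since \eqref{eq:vdm} requires a single band centered at zero.

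%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendices
\section{Reduction to the Cyclic Channel}
\label{app:cyclic}

We prove Lemma~\ref{lem:cyclic}. Low-rank approximations of a similar kind are used for prolate matrices in \cite{krd}.

Fix the input law. For a bounded positive semidefinite operator $Q$, let $I(Q)=I(X;Q^{1/2}X+\sigma G)$, where $G$ is unit white noise. A channel $BX+\sigma G$ conveys $I(B^*B)$. The true channel on $[0,T]$ thus corresponds to the operator $Q_T$ with kernel $\sinc(t-s)$. The quantity $I(Q+Q')$ is the information in two conditionally independent observations, so
\[
 I(Q)\le I(Q+Q')\le I(Q)+I(Q').
\]
Suppose $E=Q-Q'$ is compact, acts on an interval of length at most $T$, and has singular values $s_1\ge s_2\ge\cdots$. We have $Q\preceq Q'+|E|$ and $Q'\preceq Q+|E|$. Also, the input has energy at most $T$ along each eigenvector of $|E|$. Hence
\begin{equation}\label{eq:perturb}
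 |I(Q)-I(Q')|\le I(|E|)\le\frac12\sum_k\log(1+Ts_k/\sigma^2).
\end{equation}

Call a kernel on $[0,T]^2$ \emph{compressible} if, for every integer $r\ge0$, it is uniformly within $O((2/3)^r)$ of a kernel of rank at most $Mr$, where $M=O(\log(2+T))$ is an integer. Such a kernel has $s_{Mr+1}=O(T(2/3)^r)$. Summing \eqref{eq:perturb} in groups of $M$ terms then gives the bound $O(\log^3(2+T+1/\sigma))$. We need two examples.

\emph{Splitting an interval.} The kernel $\sinc(t+s)$ on $[0,T]^2$ is compressible. To see this, cover the domain by $[0,1]^2$ and by the three squares of side $2^j$ that form $[0,2^{j+1}]^2\setminus[0,2^j]^2$, for $0\le j<\log_2T$. On $[0,1]^2$, use $r$ terms of the Taylor series of $\sinc$. On any other square, $u=t+s$ satisfies $|u-u_0|\le u_0/2$, where $u_0\ge2$ is its value at the center. Thus $r$ terms of the Taylor series of $1/u$ about $u_0$ have error at most $2^{-r}$. A polynomial in $t+s$ of degree less than $r$ has rank at most $r$, and multiplying by $\sin\pi(t+s)$ at most doubles the rank.

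The difference $Q_{T_1+T_2}-Q_{T_1}\oplus Q_{T_2}$ consists of two such kernels, after reflecting one variable. It is therefore compressible.

\emph{Closing an interval into a circle.} With $u=t-s$, the kernel of $\Pi-Q_N$ is
\[
 \sinc(u-N)+\sinc(u+N)+\frac{\sin\pi u}{N}\,\phi(u/N),
\]
where
\[
 \phi(z)=\frac1{\sin\pi z}-\frac1{\pi z}+\frac1{\pi(z-1)}+\frac1{\pi(z+1)}.
\]
The first two terms are reflections of the previous kernel. The function $\phi$ is analytic for $|z|<2$, so $r$ terms of its Taylor series have error $O((2/3)^r)$ on $[-1,1]$. Thus $\Pi-Q_N$ is compressible.

Now start from $m$ copies of $\Pi$ and replace them by $Q_N$ one at a time. This changes the information by $O(m\Lambda^3)$. Next, merge adjacent intervals in pairs, round by round, until $Q_{mN}$ is reached. Round $j$ has at most $2^{1-j}m$ merges, each producing an interval of length at most $2^jN$. The total change is
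\[
 O\Big(m\sum\nolimits_{j\ge1}2^{-j}(\Lambda+j)^3\Big)=O(m\Lambda^3).
\]
This proves the first claim.

The capacity of $m$ cyclic blocks is $mC_N$. For general $T$, splitting off a remainder shorter than $N$ changes the information by $o(T)$. The upper and lower limits in \eqref{eq:cap} are therefore both within $O(\Lambda^3/N)$ of $C_N/N$. Letting $N\to\infty$ shows that they agree, which completes the proof.

For Corollary~\ref{cor:filter}, a cruder estimate at fixed $\sigma$ suffices. Let $Q$ and $Q'$ act on $L^2[0,N]$ with the kernels
\[
 \int|H(f)|^2e^{2\pi\ii f(t-s)}df,\qquad\frac1N\sum_k|H(k/N)|^2e^{2\pi\ii k(t-s)/N}.
\]
Their difference $E$ has $s_1=O(1)$ and $\sum_ks_k^2=o(N)$. Indeed, if $|H|^2$ is replaced by a smooth compactly supported function, Poisson summation gives $\sum_ks_k^2=O(1)$. An approximation error $\chi$ contributes squared Hilbert--Schmidt norms of at most $N\int\chi^2$ and $\sum_k\chi(k/N)^2$, which can be made arbitrarily small multiples of $N$.

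For fixed $\eta>0$, only $M=o(N)$ singular values thus exceed $\eta$. Since the total input energy is $N$,
\[
 I(|E|)\le\frac M2\log\Big(1+\frac{s_1N}{M\sigma^2}\Big)+\frac{\eta N}{2\sigma^2}.
\]
Hence $I(Q)-I(Q')=o(N)$, uniformly in the input. The same estimate lets us round $T$ to an odd integer.

\section{The Volume}
\label{app:volume}

We prove \eqref{eq:volume} and, for $\lambda\ge0$, the identity
\begin{equation}\label{eq:cube}
 \vol\big(K_N+[-\lambda,\lambda]^N\big)=V(1+\lambda)\prod_{k=1}^n\Big(1+2\lambda+\lambda^2\,\frac{\pi k}{N}\cot\frac{\pi k}{N}\Big).
\end{equation}
Since $u\cot u\le1$, the right side is at most $V(1+\lambda)^N$.

The set on the left is the zonoid generated by $v_t$ and the measure $\mu=dt+\lambda\sum_{j=0}^{N-1}\delta_j$ on $[0,N)$. Let $\omega_k=2\pi k/N$ and $\phi_k(t)=e^{\ii\omega_kt}/\sqrt N$ for $|k|\le n$. By \eqref{eq:vdm}, $\det(\phi_k(t_j))$ has constant phase on $t_1<\dots<t_N$. The volume is therefore $2^N$ times the modulus of its integral over this region.

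As in \cite{mks}, we use de Bruijn's formula \cite{deb}. For odd $N$, it states that this integral is the Pfaffian of the matrix
\[
 A_{kl}=\iint\sgn(t-s)\,\phi_k(s)\phi_l(t)\,d\mu(s)\,d\mu(t),
\]
bordered skew-symmetrically by the vector $(\int\phi_k\,d\mu)_k$. Atoms are allowed with $\sgn0=0$, as one sees by spreading them over short intervals and passing to the limit. The border equals $\sqrt N(1+\lambda)$ at $k=0$ and vanishes elsewhere, so only the entries with $k,l\ne0$ matter.

Let $\omega=\omega_k\ne0$. For non-integer $t$,
\[
 \int\sgn(t-s)\,e^{\ii\omega s}\,d\mu(s)=\text{const}+\frac{2e^{\ii\omega t}}{\ii\omega}+\lambda\,\frac{e^{\ii\omega(\lfloor t\rfloor+1/2)}}{\ii\sin(\omega/2)} .
\]
At an integer $t$, the last term is replaced by the mean of its one-sided limits, namely $-\ii\lambda e^{\ii\omega t}\cot(\omega/2)$. The constant integrates to zero against $\phi_l$. The other terms are multiplied by $e^{\ii\omega}$ when $t$ increases by $1$, so $A_{kl}=0$ unless $l=-k$. Integrating over one unit interval gives
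\[
 A_{k,-k}=\frac{2(1+\lambda)}{\ii\omega}+\frac{2\lambda}{\ii\omega}+\frac{\lambda^2}{\ii}\cot\frac\omega2
 =\frac{2}{\ii\omega}\Big(1+2\lambda+\lambda^2\,\frac\omega2\cot\frac\omega2\Big).
\]
The volume is $2^N\sqrt N(1+\lambda)\prod_{k=1}^n|A_{k,-k}|$. This gives \eqref{eq:cube} and, for $\lambda=0$, the formula for $V$. Stirling's formula completes the proof of \eqref{eq:volume}.

\section{The Cost of Switching}
\label{app:switch}

We prove Lemma~\ref{lem:switch}. Let $S$ be the spectral measure of $X$, and define
\[
 U(t)=1-\E[X(t)X(0)]=\E|X(t)-X(0)|=\int(1-\cos2\pi ft)\,dS(f).
\]

\emph{A rough bound.} This step is in the spirit of \cite{sbd}. Let $u$ be the part of $U(1/3)$ that comes from $|f|\le1/2$. On this band,
\[
 1-\cos(4\pi f/3)\ge3\big(1-\cos(2\pi f/3)\big),\qquad1-\cos(2\pi f/3)\ge2f^2 .
\]
The triangle inequality gives $3u\le U(2/3)\le2U(1/3)\le2u+4\epsilon$, so $u\le4\epsilon$. Consequently,
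\begin{equation}\label{eq:rough}
 \int_{|f|\le1/2}f^2\,dS\le2\epsilon,\qquad U(t)\le(4\pi^2t^2+2)\,\epsilon .
\end{equation}

\emph{High-frequency energy in a window.} Fix $0<\delta<1$ and a window $[0,T]$. Let $m=\lceil(1+\delta)T\rceil$ and $\varphi_k(t)=\sqrt{2/T}\cos(\pi kt/T)$, and set
\[
 \mathcal E(x)=\sum\nolimits_{k>m}|\langle x,\varphi_k\rangle|^2 .
\]
For $e_f(t)=e^{2\pi\ii ft}$, Bessel's inequality gives $\mathcal E(e_f)\le T$. For $|f|\le1/2$ and $k>m$, direct integration gives
\[
 |\langle e_f,\varphi_k\rangle|\le\sqrt{\frac2T}\,\frac{4\pi|f|}{(\pi k/T)^2-\pi^2}.
\]
Comparing the sum with an integral, we find $\mathcal E(e_f)\le B_\delta f^2$ on the band, where $B_\delta$ does not depend on $T$. By \eqref{eq:rough},
\begin{equation}\label{eq:window}
 \E\,\mathcal E(X)=\int\mathcal E(e_f)\,dS(f)\le(T+2B_\delta)\,\epsilon .
\end{equation}

\emph{A single step is cheapest.} Let $x$ be a $\pm1$ signal on $[0,T]$ with cosine series $a_0+\sum_{k\ge1}a_k\cos(\pi kt/T)$, and suppose $|a_0|<1-\delta$. The real part of $\Phi(z)=\sum_{k\ge0}a_kz^k$ is the Poisson integral of the even extension of $x$. Thus $\Phi$ maps the unit disc into the strip $|\operatorname{Re}z|<1$.

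Let $x^*$ be the signal with the same mean and a single step, from $+1$ to $-1$. With $\theta=\pi(1+a_0)/2$, its function is
\[
 \Phi^*(z)=a_0+\frac{2}{\pi\ii}\log\frac{1-ze^{-\ii\theta}}{1-ze^{\ii\theta}}
 =a_0+\sum_{k\ge1}a_k^*z^k,\qquad a_k^*=\frac{4\sin k\theta}{\pi k}.
\]
This is a conformal map of the disc onto the strip. Hence $\Phi=\Phi^*\circ\omega$ for an analytic self-map $\omega$ of the disc with $\omega(0)=0$. Rogosinski's theorem \cite[Thm.~6.2]{dur} states that any such pair satisfies $\sum_{k=1}^m|a_k|^2\le\sum_{k=1}^m|a_k^*|^2$ for every $m$. Since $x$ and $x^*$ have the same mean and energy,
\[
 \mathcal E(x)\ge\mathcal E(x^*)=\frac{4T}{\pi^2}\sum_{k>m}\frac{1-\cos2k\theta}{k^2}
 \ge\frac{4T}{\pi^2}\Big(\frac1{m+1}-\frac1{\delta(m+1)^2}\Big).
\]
The last step uses summation by parts and $\sin\theta\ge\delta$. The right side tends to $4/(\pi^2(1+\delta))$ as $T\to\infty$.

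Let $\bar X(t)=T^{-1}\int_t^{t+T}X(s)\,ds$. By \eqref{eq:window} and Markov's inequality, we can fix $T$, depending only on $\delta$, such that
\begin{equation}\label{eq:mixed}
 \Pr\big[|\bar X(0)|<1-\delta\big]\le\frac{\pi^2}{4}(1+2\delta)\,T\epsilon .
\end{equation}

\emph{The correlation bound.} Let $\tilde X$ be $\bar X/(1-\delta)$ clipped to $[-1,1]$. Its derivative has modulus at most $2/((1-\delta)T)$ and vanishes almost everywhere on $\{|\bar X|\ge1-\delta\}$. Stationarity and \eqref{eq:mixed} give
\[
 \E|\tilde X(t)-\tilde X(0)|\le\frac{\pi^2}{2}\cdot\frac{1+2\delta}{1-\delta}\,\epsilon\,|t| .
\]
The same scaling and clipping leaves $X$ unchanged, so \eqref{eq:rough} gives
\[
 \E|\tilde X(0)-X(0)|\le\frac{\E|\bar X(0)-X(0)|}{1-\delta}\le\frac{4\pi^2T^2+2}{1-\delta}\,\epsilon .
\]
Choosing $\delta$ small and applying the triangle inequality proves the lemma.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
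\end{document}
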